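# A short proof of the Blackburn–Homberger–Winkler theorem on the minimum Manhattan distance of a permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blackburn, Homberger and Winkler proved, with an error term, that a random permutation has minimum Manhattan distance at least $d+2$ with probability tending to $e^{-d^2-d}$. We give a one-page proof from first principles. Its only combinatorial step is to swap two entries of the permutation. The proof gives a relative error, so convergence of all moments follows by dominated convergence, and it applies unchanged to the minimum jump. In an independent final section we give a short proof, with a sharper remainder, of their asymptotic expansion for the minimum jump.

## 1. Introduction

Let $n\ge2$, and let $\pi$ be a uniformly random permutation of $[n]=\{1,\dots,n\}$. Its *dots* are the points $(i,\pi(i))$. Its minimum Manhattan distance (or breadth) and its minimum jump are
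$$\operatorname{br}(\pi)=\min_{i<j}\bigl(|i-j|+|\pi(i)-\pi(j)|\bigr),\qquad \operatorname{mj}(\pi)=\min_{i<n}|\pi(i+1)-\pi(i)|.$$

### Known results

Wolfowitz [10] proved that $\mathbb P(\operatorname{br}\ge3)\to e^{-2}$. Bevan, Homberger and Tenner [3] showed that $\operatorname{br}(\pi)\ge d+2$ exactly when $\pi$ is *$d$-prolific*, meaning that all ways of deleting $d$ entries give different patterns. They conjectured that the probability of this tends to $e^{-d^2-d}$. Blackburn, Homberger and Winkler proved the conjecture in the following form.

**Theorem 1** ([4, Theorem 1]). *Let $d=O(\log n)$ and $\lambda=d^2+d$. Then*
$$\mathbb P(\operatorname{br}\ge d+2)=e^{-\lambda}+O\bigl((\log n)^6e^{\lambda}/n\bigr),$$
*where the implied constant depends only on the one in the bound for $d$.*

They also found the limiting moments.

**Theorem 2** ([4, Theorems 3 and 4]). *Let $Y$ and $Z$ be integer random variables with $\mathbb P(Y\ge d+2)=e^{-d^2-d}$ and $\mathbb P(Z\ge d+1)=e^{-2d}$ for all integers $d\ge0$. Every moment of $\operatorname{br}$ converges to the corresponding moment of $Y$, and every moment of $\operatorname{mj}$ converges to that of $Z$.*

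Their proof of Theorem 1 follows Aspvall and Liang [1]. It truncates an inclusion–exclusion sum and bounds its terms from both sides, up to order about $(\log n)^2$. The resulting error term is too large to give Theorem 2. For that they first prove an expansion of $\mathbb P(\operatorname{mj}\ge d+1)$ to all orders in $1/n$, which is the longest part of their paper.

I know of no other proof of these theorems in the literature, but two general methods are relevant. One is the Stein–Chen method for Poisson approximation [2]. The other is an enumeration theorem of Lu and Székely [8, Theorem 5]. Applied to the forbidden pairs of cells, it gives $\mathbb P(\operatorname{br}\ge d+2)=\exp(-\lambda+O(\lambda^2/n))$ for $\lambda=o(n)$. Its proof needs the lopsided local lemma, a negative dependency theorem for matchings, and a further "near-positive dependency" theorem.

### What is new

We prove the following explicit estimate directly. Let $D$ be a set of $\lambda\ge1$ integer vectors such that
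$$(a,b)\in D\quad\Longrightarrow\quad 1\le a\le\lambda,\qquad 1\le|b|\le\lambda,\qquad (a,-b)\in D.$$
Call two points *close* if their difference lies in $D\cup(-D)$. Let $P$ be the probability that no two dots of $\pi$ are close.

**Theorem A.** *If $n\ge12\lambda$, then*
$$|\log P+\lambda|\le\frac{8\lambda^2}{n}\log\frac n\lambda .$$

For $d\ge1$, the two cases we need are these.

* If $D=\{(a,b):a\ge1,\ b\ne0,\ a+|b|\le d+1\}$, then $\lambda=d^2+d$ and $P=\mathbb P(\operatorname{br}\ge d+2)$.
* If $D=\{(1,b):1\le|b|\le d\}$, then $\lambda=2d$ and $P=\mathbb P(\operatorname{mj}\ge d+1)$.

Theorem A is stronger than Theorem 1. As noted above, an estimate of this type, even without the logarithm, can be extracted from [8]. The contribution here is the proof, which uses no inclusion–exclusion, no moment estimates and no quoted theorem.

We reveal the entries from left to right. One swap bounds from above the conditional probability that a forbidden value sits in any given position. That same bound shows that the value has not been used up too often, and so it also supplies the matching lower bound.

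Section 2 proves Theorem A. Section 3 deduces Theorems 1 and 2, and the Poisson limit [4, Theorem 5]. The all-orders expansion is no longer needed for any of these. For completeness, Section 4 reproves it with a smaller remainder, so that all five theorems of [4] are recovered.

The individual ingredients are standard. Bounding a conditional probability by a swap is a basic switching argument; see [6, 7, 9]. Multiplying estimates of successive conditional probabilities is familiar from the local lemma and from the Boppana–Spencer proof of Janson's inequality [5].

## 2. Proof of Theorem A

Let $G_i$ be the set of permutations in which no two of the first $i$ dots are close, so $G_0$ contains all permutations. Put $N=n-5\lambda$. It is convenient to set $\pi(0)=0$; this does not count as a dot.

**Lemma.** *Let $j\in[n]$, $k\in\{0,\dots,n\}\setminus\{j\}$ and $b\in\mathbb Z$. For each $i$, at most $|G_i|/N$ permutations in $G_i$ satisfy $\pi(j)=\pi(k)+b$.*

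*Proof.* Take such a $\pi$. For $\ell\in[n]$, swap the entries in positions $j$ and $\ell$ to get a permutation $\sigma$ (with $\sigma=\pi$ if $\ell=j$). The new dots are $(j,\pi(\ell))$ and $(\ell,\pi(j))$. As $\ell$ varies, the first runs through a column and the second through a row.

Any row or column has at most $2\lambda$ cells that are close to a dot of $\pi$, since each vector of $D\cup(-D)$ accounts for at most one. Hence there are at least $n-4\lambda-1\ge N$ choices of $\ell\ne k$ for which neither new dot is close to a dot of $\pi$. By the symmetry of $D$, the two new dots are close to each other only if the two they replace were. So these swaps create no new close pair of positions, and $\sigma\in G_i$.

Finally, $\sigma$ determines $\ell$, which is the position in $\sigma$ of the value $\sigma(k)+b$. It therefore determines $\pi$. Thus each $\pi$ yields at least $N$ members of $G_i$, and no member arises twice. ∎

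Let $h_i=\mathbb P(\pi\notin G_i\mid\pi\in G_{i-1})$, so that
$$P=\prod_{i=1}^n(1-h_i).$$
Fix $i$ and condition on $\pi\in G_{i-1}$. To each $(a,b)\in D$ with $a<i$ attach the *target* $\pi(i-a)+b$. Then $\pi\notin G_i$ exactly when $\pi(i)$ equals a target. By the Lemma,
$$h_i\le\lambda/N. \tag{1}$$
Since $\lambda/N<1$, this also shows inductively that every $G_i$ is nonempty.

Now let $i>\lambda$, so that all $\lambda$ targets are defined. Call a target *wasted* if it lies outside $[n]$, or equals one of $\pi(1),\dots,\pi(i-1)$, or equals the target of another vector. For the target $\pi(i-a)+b$, the Lemma bounds the conditional probabilities of these three events as follows.

* Lying outside $[n]$ requires $\pi(i-a)$ to take one of $|b|\le\lambda$ fixed values. Taking $k=0$, this has probability at most $\lambda/N$.
* Equality with $\pi(j)$ has probability at most $1/N$ for each $j<i$. (It is impossible if $j=i-a$.) The total is at most $(i-1)/N$.
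* Equality with another target $\pi(i-a')+b'$ has probability at most $1/N$. (It is impossible if $a'=a$.) The total is at most $\lambda/N$.

Given the first $i-1$ entries, $\pi(i)$ is uniform on the $m=n-i+1$ unused values. The targets that are not wasted are distinct unused values. Averaging over the first $i-1$ entries gives
$$h_i\ \ge\ \frac\lambda m\Bigl(1-\frac{i-1+2\lambda}{N}\Bigr)=\frac\lambda N\Bigl(1-\frac{7\lambda}{m}\Bigr). \tag{2}$$
Since $h_i\ge0$ and $N\le n$, the last bound remains true with $n$ in place of $N$.

It remains to sum, using $x\le-\log(1-x)\le x/(1-x)$ for $0\le x<1$. By (1),
$$-\log P\le\frac{n\lambda}{n-6\lambda}\le\lambda+\frac{12\lambda^2}{n}.$$
By (2),
$$-\log P\ge\frac\lambda n\sum_{m=\lambda+1}^{n-\lambda}\Bigl(1-\frac{7\lambda}m\Bigr)\ge\lambda-\frac{\lambda^2}{n}\Bigl(2+7\log\frac n\lambda\Bigr).$$
As $\log(n/\lambda)\ge\log12>2$, Theorem A follows. ∎

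## 3. Consequences

**Proof of Theorem 1.** The case $d=0$ is trivial. Suppose $1\le d\le C\log n$, so that $\lambda=O((\log n)^2)$. For $n\ge n_0(C)$, Theorem A gives
$$\mathbb P(\operatorname{br}\ge d+2)=e^{-\lambda}+O\bigl((\log n)^5e^{-\lambda}/n\bigr).$$
This error is smaller than required by a factor $e^{2\lambda}\log n$. The finitely many $n<n_0(C)$ are absorbed into the constant of Theorem 1. ∎

**Proof of Theorem 2.** Let $(X,c)$ be $(\operatorname{br},2)$ or $(\operatorname{mj},1)$, and put $F_n(d)=\mathbb P(X\ge d+c)$. For each integer $r\ge1$,
$$\mathbb E X^r=(c-1)^r+\sum_{d\ge0}\bigl((d+c)^r-(d+c-1)^r\bigr)F_n(d). \tag{3}$$
By Theorem A, each $F_n(d)$ converges to the corresponding tail probability of $Y$ or $Z$.

In both cases $2d\le\lambda\le2d^2$. So for all large $n$ and all $d\le n^{1/3}$, Theorem A gives $F_n(d)\le e^{-\lambda/2}\le e^{-d}$. Also $F_n(d)$ is nonincreasing in $d$ and vanishes for $d\ge n$. Hence, for all large $n$,
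$$F_n(d)\le e^{-\lfloor d^{1/3}\rfloor}\qquad\text{for every }d\ge0.$$
Dominated convergence in (3) completes the proof. ∎

**The Poisson limit** ([4, Theorem 5]). *For fixed $D$, the number $W$ of close pairs of dots converges in distribution to a Poisson variable with mean $\lambda$.*

*Proof.* Declare some pairs of positions *active*, and forbid only active close pairs in the definition of $G_i$. The proof of the Lemma is unchanged. Step $i$ now has some number $\lambda_i\le\lambda$ of targets, and the proofs of (1) and (2) give
$$\frac{\lambda_i}N\Bigl(1-\frac{7\lambda}{n-i+1}\Bigr)\le h_i\le\frac{\lambda_i}N.$$
Thus $\mathbb P(G_n)=\exp\bigl(-\frac1n\sum_i\lambda_i+o(1)\bigr)$, uniformly in the set of active pairs.

Now fix $s\in[0,1]$ and make each pair active independently with probability $1-s$. The mean of $\mathbb P(G_n)$ is $\mathbb E s^W$. By Chebyshev's inequality, $\frac1n\sum_i\lambda_i\to(1-s)\lambda$ in probability. So $\mathbb E s^W\to e^{-\lambda(1-s)}$, which is the Poisson generating function. ∎

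## 4. The full expansion for the minimum jump

This section is independent of Sections 2 and 3. Theorem 2 of [4] states that, for fixed $t$ and $d=O(\log n)$,
$$\mathbb P(\operatorname{mj}\ge d+1)=\Bigl(1+\sum_{i=1}^{t-1}\frac{p_i(d)}{n^i}\Bigr)e^{-2d}+O\Bigl(\frac{q(d)e^{2d}}{n^t}\Bigr),$$
where the functions $p_i$ and $q$ are bounded by polynomials. The case $d=0$ is trivial. The following result contains the remaining cases for large $n$. It widens the range of $d$ and replaces $e^{2d}$ by $e^{-2d}$ in the remainder.

**Theorem B.** *There are functions $p_i(d)=O_i(d^{3i})$ such that, for each fixed $t\ge1$ and uniformly for $1\le d\le n^{1/3}$,*
$$\mathbb P(\operatorname{mj}\ge d+1)=e^{-2d}\Bigl(1+\sum_{i=1}^{t-1}\frac{p_i(d)}{n^i}+O_t\Bigl(\frac{d^{3t}}{n^t}\Bigr)\Bigr).$$

Like [4], we start from inclusion–exclusion. We then factor out $e^{-2d}$ before making any estimate, as in the classical Poisson–Charlier expansion.

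*Proof.* Write $P=\mathbb P(\operatorname{mj}\ge d+1)$. We may assume that $n$ is large in terms of $t$.

**Step 1: an exact formula.** An *arrow* is a pair $y\to y+b$ with $y\in[n]$ and $1\le|b|\le d$. It *occurs* in $\pi$ if $y+b$ immediately follows $y$ in the word $\pi(1)\cdots\pi(n)$. Thus $P$ is the probability that no arrow occurs.

Call a set of arrows *feasible* if it forms vertex-disjoint directed paths inside $[n]$. An infeasible set never occurs. A feasible set of $m$ arrows occurs in exactly $(n-m)!$ permutations, as one sees by gluing each path into a single letter.

For $S\subseteq[n]$, let each $y\in S$ choose one of its $2d$ outgoing arrows, uniformly and independently. Let $\varphi(S)$ be the probability that the resulting set is feasible. Let $w_m$ be the average of $\varphi$ over all $m$-subsets of $[n]$, with $w_m=0$ for $m>n$.

The arrows of a feasible set have distinct tails, so there are $\binom nm(2d)^mw_m$ feasible sets of size $m$. Inclusion–exclusion gives $P=\sum_m(-2d)^mw_m/m!$. Multiplying by the series for $e^{2d}$, we get
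$$e^{2d}P=\sum_{k\ge0}\frac{(2d)^k}{k!}\,v_k,\qquad v_k=\sum_{m=0}^k(-1)^m\binom km w_m. \tag{4}$$
Note that $v_0=1$.

**Step 2: the $v_k$ are small.** We claim that
$$|v_k|\le(64dk/n)^{k/2}\qquad(k\ge1). \tag{5}$$
Since $|v_k|\le2^k$, we may assume $4dk\le n$. Then $v_k$ is the average, over $k$-subsets $T\subseteq[n]$, of
$$\psi(T)=\sum_{S\subseteq T}(-1)^{|S|}\varphi(S).$$

The points of $T$ cut $[0,n+1]$ into $k+1$ *gaps*. Call a gap *long* if its length exceeds $2d$, and *short* otherwise. If $y\in T$ lies between two long gaps, then its arrow stays in $[n]$ and meets no arrow from another point of $T$. So $\varphi(S\cup\{y\})=\varphi(S)$ for all $S\subseteq T\setminus\{y\}$, and $\psi(T)=0$.

Hence $\psi(T)\ne0$ requires at least $j=\lceil k/2\rceil$ short gaps. Choose $j$ gaps to be short, then their lengths, then the remaining lengths. This shows that the proportion of such $T$ is at most
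$$\binom{k+1}{j}(2d)^j\,\frac{\binom n{k-j}}{\binom nk}\le2^k\Bigl(\frac{2dk}{n-k}\Bigr)^j\le2^k\Bigl(\frac{4dk}n\Bigr)^{k/2}.$$
As $|\psi(T)|\le2^k$, this proves (5).

Since $d^3\le n$, the terms of (4) with $k\ge2t$ have total absolute value at most
$$\Bigl(\frac{d^3}{n}\Bigr)^t\sum_{k\ge1}\frac{(256k)^{k/2}}{k!}=O\Bigl(\frac{d^{3t}}{n^t}\Bigr). \tag{6}$$

**Step 3: expanding the remaining terms.** Fix $m<2t$. As $n$ is large, $n\ge(m+1)(2d+1)$. The *profile* of an $m$-subset $S$ is its sequence of gap lengths, with every long length replaced by $2d+1$. Shrinking long gaps in this way does not affect feasibility, so $\varphi(S)$ depends only on $d$ and the profile.

At least one gap is long. For $0\le j\le m$, there are $O(d^j)$ profiles with exactly $j$ short gaps. Take one, and let $s=O(d)$ be its sum. The sets with this profile correspond to the ways of distributing the excess $n+1-s$ among the $m+1-j$ long gaps. Their proportion among all $m$-subsets is therefore
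$$\frac{\binom{n+1-s+m-j}{m-j}}{\binom nm}=\frac{m!}{(m-j)!}\,n^{-j}\prod_{r=1}^{m-j}\Bigl(1+\frac{r+1-s}{n}\Bigr)\prod_{r=0}^{m-1}\Bigl(1-\frac rn\Bigr)^{-1}.$$
In the expansion of this expression in powers of $1/n$, the coefficient of $n^{-i}$ is $O(d^{i-j})$. The remainder after the terms with $i<t$ is $O(d^{t-j}/n^t)$.

Multiply by $\varphi\in[0,1]$ and sum over profiles to expand $w_m$. By the definition of $v_k$, for each $k<2t$ we obtain
$$v_k=\sum_{i=0}^{t-1}\frac{v_{k,i}(d)}{n^i}+O\Bigl(\frac{d^t}{n^t}\Bigr),\qquad v_{k,i}(d)=O(d^i),$$
where the coefficients do not depend on $n$ or $t$. Letting $n\to\infty$ with $d$ fixed, (5) forces $v_{k,i}(d)=0$ whenever $k>2i$.

Substituting into (4) and using (6) proves the theorem, with
$$p_i(d)=\sum_{k=0}^{2i}\frac{(2d)^k}{k!}\,v_{k,i}(d)=O(d^{3i})$$
and constant term $v_0=1$. ∎

## References

1. B. Aspvall and F. M. Liang, *The dinner table problem*, Report STAN-CS-80-829, Stanford University, 1980.
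2. A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
3. D. Bevan, C. Homberger and B. E. Tenner, Prolific permutations and permuted packings: downsets containing many large patterns, *J. Combin. Theory Ser. A* 153 (2018), 98–121.
4. S. R. Blackburn, C. Homberger and P. Winkler, The minimum Manhattan distance and minimum jump of permutations, *J. Combin. Theory Ser. A* 161 (2019), 364–386; arXiv:1706.01557.
5. R. Boppana and J. Spencer, A useful elementary correlation inequality, *J. Combin. Theory Ser. A* 50 (1989), 305–307.
6. P. Erdős and J. Spencer, Lopsided Lovász Local Lemma and Latin transversals, *Discrete Appl. Math.* 30 (1991), 151–154.
7. C. D. Godsil and B. D. McKay, Asymptotic enumeration of Latin rectangles, *J. Combin. Theory Ser. B* 48 (1990), 19–44.
8. L. Lu and L. A. Székely, A new asymptotic enumeration technique: the Lovász Local Lemma, arXiv:0905.3983.
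9. S. Spiro and E. Surya, Counting deranged matchings, arXiv:2211.01872.
10. J. Wolfowitz, Note on runs of consecutive elements, *Ann. Math. Statist.* 15 (1944), 97–98.
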